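\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Sharp bounds on fragility in mixed p-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parisi, Ruocco and Zamponi found numerically that in pure p-spin models the fragility $m$ grows with the volume $\alpha$ of the states and falls with their complexity $\Sigma$. We determine analytically what remains of these correlations for arbitrary mixtures of p-spin interactions, with spherical or Ising spins. We show that:
{\it i)} in the pure models both correlations are strict, for every real $p>2$ and every choice of the threshold that defines $T_g$; the ratio $T_g/T_K$, previously reported to diverge with $p$, is bounded;
{\it ii)} at given $\alpha$ no mixture is less fragile than the pure model, and the least fragile Hamiltonian contains at most two, consecutive, values of $p$;
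{\it iii)} spherical mixtures reach every fragility above this minimum, so that both correlations can be reversed;
{\it iv)} for all Ising mixtures, up to constant factors, $m$ lies between $(1-\alpha)^{-2}$ and $(1-\alpha)^{-3}$, and $\Sigma$ lies between $m^{-2}$ and $m^{-5/3}$. The four exponents are optimal.
As in the original work, the barrier is read from the one-step two-replica potential and $T_g$ is defined through the Adam-Gibbs relation.
\end{abstract}
\maketitle

\section{Introduction}

Glass-forming liquids differ widely in how steeply their viscosity $\eta$ rises near the glass transition temperature $T_g$. This steepness, the fragility, is empirically correlated with quantities that look unrelated to viscous flow. One is the rate at which the liquid loses entropy on cooling \cite{MA}. Another is the non-ergodicity factor of the glass, which measures how tightly the system is confined to a basin of its landscape \cite{TS}. The first correlation is usually explained by the Adam-Gibbs relation \cite{AG},
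\begin{equation}
\label{AG}
L(T)\equiv\log\frac{\eta(T)}{\eta_\infty}=\frac{\cE(T)}{T\Sigma(T)}\ ,
\end{equation}
or by its counterpart in the random first order theory \cite{XW,BB}. Here $\Sigma$ is the configurational entropy, or complexity, and $\cE$ is a barrier. The complexity alone does not fix the fragility \cite{LF}, so one needs models in which the number of states, their size and the barriers all follow from one Hamiltonian.

Parisi, Ruocco and Zamponi \cite{PRZ} carried out this program for the pure spherical and Ising p-spin models (see also Ref.~\cite{thesis}). They extracted the three quantities from the two-replica potential \cite{FP} and evaluated them numerically as functions of $p$, continued to real values. They found that fragile models have large states, in agreement with Ref.~\cite{TS}, and that fragile models have few states.

Along a one-parameter family, however, any two monotonic quantities are correlated, and later work gives reasons for caution. The linear relation of Ref.~\cite{TS} did not survive an enlargement of the experimental data set \cite{Niss}. The pure spherical model also turned out to be special: mixtures of different $p$ \cite{Nieu} have richer phase diagrams \cite{CL} and a different off-equilibrium dynamics \cite{FFR}. As far as we know, the trends of Ref.~\cite{PRZ} have not been derived analytically, and their fate in mixtures has not been determined.

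We have two aims: {\it i)} to prove these trends for the pure models, and {\it ii)} to find the best possible relations between fragility, size of the states and complexity that hold for {\it all} mixtures. It turns out that the curves of Ref.~\cite{PRZ} are bounds, which no mixture can cross. How far one can move away from them depends on the nature of the spins. We keep the definitions of Ref.~\cite{PRZ} and make no further approximation. We also treat the full slope of the Angell plot, which includes the temperature dependence of $\cE$ neglected there.

Section~\ref{sec:def} introduces the observables and an identity that links them. Section~\ref{sec:pure} deals with the pure models, and Sec.~\ref{sec:mixed} with the lower bound on the fragility of mixtures. In Secs.~\ref{sec:sph} and \ref{sec:ising} we ask how fragile a spherical or an Ising mixture can be. The consequences for the two correlations are discussed in Sec.~\ref{sec:corr}. The longer calculations are in the Appendices.

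\section{Definition of the models and of the observables}
\label{sec:def}

We consider $N$ spins, either real with $\sum_i\sigma_i^2=N$ or equal to $\pm1$, and the Hamiltonian
\begin{equation}
H=-\sum_{p\ge2}\sqrt{c_p}\sum_{i_1<\cdots<i_p}J_{i_1\cdots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}\ .
\end{equation}
The couplings are independent centered Gaussians of variance $p!/(2N^{p-1})$. A {\it mixture} is any choice of finitely many $c_p\ge0$, not all zero, with integer degrees $p$. With $k_B=1$ and $\beta=1/T$, the interactions and the temperature enter only through
\begin{equation}
g(s)=\frac{\beta^2}{2}\sum_p c_p\,s^p\ .
\end{equation}
The {\it pure model} is $g=\beta^2s^p/2$; following Ref.~\cite{PRZ}, we consider it for all real $p>2$.

\subsection{Two-replica potential}

Let $V(s,T)$ be the two-replica potential at overlap $s$, computed with one step of replica symmetry breaking (1RSB) \cite{FP,Monasson,PRZ}. Only its stationary points are needed. They coincide with those of
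\begin{equation}
\label{w}
w(s)=h(s)-g(s)\ ,
\end{equation}
and on them $2\beta V=w$. The function $h$ depends only on the kind of spins:
\begin{equation}
\label{h}
h(s)=-\log(1-s)-s\quad\text{(spherical)},\qquad
h(s)=\int_0^s\Phi^{-1}(s')\,ds'\quad\text{(Ising)}.
\end{equation}
Here $\Phi^{-1}$ is the inverse function of $\Phi(\lambda)=\langle\tanh(\lambda+\sqrt\lambda\,z)\rangle$, with $z$ a standard Gaussian variable. The spherical formula is Eq.~(15) of Ref.~\cite{PRZ}, summed over $p$. The Ising formula is obtained in Appendix~\ref{app:ising}.

We call $q$ the position of a non-degenerate secondary minimum of $w$, and $r$ a point where $w$ is largest on $[0,q]$. If a mixture has several secondary minima, any of them may be chosen. A subscript $q$ or $r$ means that a function is evaluated at that point. The complexity and the barrier are
\begin{equation}
\label{SE}
\Sigma=\frac{w_q}{2}\ ,\qquad \cE=\frac T2\,(w_r-w_q)\ ,\qquad\text{so that}\qquad L=\frac{w_r}{w_q}-1\ .
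\end{equation}

\subsection{Temperatures}

The secondary minimum appears at the dynamical temperature $T_d$. The liquid is the equilibrium phase as long as $w$ is positive, and $T_K$ is the temperature below which this fails:
\begin{equation}
\label{TK}
(T_K/T)^2=\sup_{0<s<1}g(s)/h(s)\ .
\end{equation}
In the pure models this is the condition $\Sigma(T_K)=0$. The glass transition temperature is defined by
\begin{equation}
\label{Tg}
L(T_g)=\cC\ ,\qquad\text{that is,}\qquad w_r=(1+\cC)\,w_q\ ,
\end{equation}
together with $w>0$ on $(0,1)$. The threshold $\cC>0$ is arbitrary; Ref.~\cite{PRZ} used $0.1$ for spherical and $0.02$ for Ising spins. Statements about all mixtures refer to all those that possess such a $T_g$. Unless otherwise noted, every quantity is evaluated at $T_g$.

\subsection{Fragility and volume of the states}

The volume of the states, the fragility and the strength parameter are \cite{PRZ}
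\begin{equation}
\alpha=1-q\ ,\qquad m=1+\frac{T}{\Sigma}\frac{d\Sigma}{dT}\ ,\qquad D=\frac{\cE}{T_K\Sigma}=\cC\,\frac{T_g}{T_K}\ .
\end{equation}
We add the kinetic fragility $M=d\log L/d\log\beta$, which is the normalized slope of the Angell plot. It would equal $m$ if $\cE$ were constant.

Since $g\propto\beta^2$ and $w'(q)=0$, we have $T\,d\Sigma/dT=g_q=h_q-2\Sigma$. This gives an identity in which neither the couplings nor $\cC$ appear:
\begin{equation}
\label{sumrule}
(m+1)\,\Sigma=h(1-\alpha)\ ,\qquad\text{or equivalently}\qquad \frac{m-1}{m+1}=\frac{g_q}{h_q}\ .
\end{equation}
Differentiating $w_r/w_q$ in the same way and using Eq.~\eqref{Tg},
\begin{equation}
\label{M}
M=\frac{(1+\cC)g_q-g_r}{\cC\,\Sigma}=\frac{(1+\cC)h_q-h_r}{\cC\,\Sigma}\ .
\end{equation}
(If the maximum is reached at several points, each one-sided derivative is given by Eq.~\eqref{M} with one of them.) Hence
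\begin{equation}
\label{Mm}
m+1<M<(1+1/\cC)(m+1)\ .
\end{equation}
Moreover $2(1+\cC)\Sigma=w_r<h_q$. From Eqs.~\eqref{sumrule} and \eqref{TK} it follows that every model, pure or mixed, obeys
\begin{equation}
\label{floor}
m>1+2\cC\ ,\qquad \frac{T_g}{T_K}\le\sqrt{\frac{m+1}{m-1}}<\sqrt{1+\frac1\cC}\ .
\end{equation}

\subsection{Summary of the properties of $h$}

We set $t=\log s$ and denote $d/dt$ by a dot. Define
\begin{equation}
Q=\ddot h/\dot h\ ,\qquad G=h/\dot h\ ,\qquad Y=-\dot G=GQ-1\ ,\qquad F=\dot h\,\dot Y/\dot Q\ .
\end{equation}
For both kinds of spins $h=s^2/2+s^3/3+O(s^4)$, so that $Q=2+s+O(s^2)$ and $G=1/2-s/6+O(s^2)$. Both kinds also have the following three properties:
\begin{equation}
\nonumber
\begin{array}{ll}
\text{(A)} & \dot Q>0\ ,\ \text{and $Q$ goes from $2$ to $\infty$ as $s$ goes from $0$ to $1$;}\\
\text{(B)} & Q\ddot Q>2\dot Q^2\ ,\ \text{that is, $1/Q$ is concave in $t$;}\\
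\text{(C)} & \dot Q>(Q-2)(3-Q)\ .
\end{array}
\end{equation}
For spherical spins they are immediate, because $1/Q=1-1/(2-e^t)$ and $\dot Q=(Q-2)(Q-1)$. For Ising spins they are proved in Appendix~\ref{app:ising}.

We need three consequences. First, $\dot hY=hQ-\dot h$ vanishes at $s=0$ and has derivative $h\dot Q>0$. Thus $Y>0$, and $G$ decreases from $1/2$ to $0$. Second, from $\dot Y=G\dot Q-YQ$ we get
\begin{equation}
\label{F}
F=h-\dot hY\,\frac{Q}{\dot Q}\ ,\qquad \dot F=\dot hY\left(\frac{Q\ddot Q}{\dot Q^2}-2\right)>0\ .
\end{equation}
As $F$ vanishes at $s=0$, it is positive and increasing. In particular $\dot Y>0$, so {\it $G$ is strictly concave in $t$}. Third, $\dot Q$ increases by (B), and it exceeds $1/4$ at $Q=5/2$ by (C). Therefore
\begin{equation}
\label{Ck}
\dot Q>(Q-k)(k+1-Q)\qquad\text{for every integer }k\ge2\ ,
\end{equation}
since for $k\ge3$ the right side is at most $1/4$ and is positive only if $Q>3$.

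\section{Pure p-spin models}
\label{sec:pure}

In this section we show that, {\it for both kinds of spins, all $\cC>0$ and all real $p>2$, the quantities $\alpha$, $m$ and $M$ strictly decrease with $p$, while $\Sigma$, $D$ and $\cE/T_K$ strictly increase.}

\subsection{Temperatures}

Write $g=as^p$, with $a=\beta^2/2$. The nonzero stationary points solve
\begin{equation}
\label{stat}
\log\dot h-pt=\log(pa)\ ,\qquad\text{and on them}\qquad w=\dot h\,\gamma\ ,\quad \gamma\equiv G-1/p\ .
\end{equation}
By (A), $\log\dot h-pt$ is strictly convex in $t$, and it diverges at both ends. Its minimum is at the point $s_d$ where $Q=p$, which fixes $T_d$. Below $T_d$ there are exactly two solutions $r<q$, with $Q_r<p<Q_q$. On cooling $q$ increases, and at $T_K$ it reaches the point $s_K=e^{t_K}$ where $G=1/p$. Between $T_d$ and $T_K$ the function $L$ goes from $0$ to $\infty$, with positive derivative by Eq.~\eqref{M}. Hence $T_g$ is unique and depends smoothly on $p$ and $\cC$.

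Let $\ell=t_q-t_r$, and let a bar denote the average over $t\in[t_r,t_q]$. Equations~\eqref{stat} and \eqref{Tg} give
\begin{equation}
\label{rel}
\bar Q=p\ ,\qquad \dot h_q=e^{p\ell}\,\dot h_r\ ,\qquad \gamma_r=(1+\cC)\,e^{p\ell}\,\gamma_q\ .
\end{equation}
Since $\gamma_r-\gamma_q=\ell\,\bar Y$, we may define
\begin{equation}
\label{delta}
\delta=\frac{\ell}{(1+\cC)e^{p\ell}-1}=\frac{\gamma_q}{\bar Y}\ ,\qquad \Theta=t_q+\delta\ .
\end{equation}
The first form shows that $\delta<1/p$. The second shows that $\Theta$ is the zero of the chord of $\gamma$ through $t_r$ and $t_q$. Beyond $t_q$ the concave function $\gamma$ lies below this chord, so it vanishes first:
\begin{equation}
\label{order}
0<t_K-t_q<\delta<1/p\ .
\end{equation}

We now vary $p$ at fixed $\cC$. By stationarity,
\begin{equation}
\nonumber
\partial_pw_q=-g_q\,(\partial_p\log a+t_q)\ ,\qquad
(1+\cC)\,\partial_pw_q=-g_q\,e^{-p\ell}\,(\partial_p\log a+t_r)\ .
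\end{equation}
The solution of this linear system is
\begin{equation}
\label{dp}
\partial_pw_q=g_q\,\delta\ ,\qquad \partial_p\log a=-\Theta\ .
\end{equation}
At $T_K$, where $w_q$ stays equal to zero, one has instead $\partial_p\log a=-t_K$. Therefore $\partial_p\log(T_g/T_K)=(\Theta-t_K)/2>0$, and $D$ increases with $p$.

\subsection{Complexity, barrier heights and volume of the states}

Equation~\eqref{dp} shows that $\Sigma$ increases with $p$, and then so does $\cE/T_K=D\Sigma$. Differentiating Eq.~\eqref{stat} at $q$ we find
\begin{equation}
\label{dq}
(Q_q-p)\,\partial_pt_q=1/p-\delta>0\ ,
\end{equation}
so $\alpha$ decreases.

The index measured in Ref.~\cite{TS} is the slope $\alpha_0$ of the inverse non-ergodicity factor against $T/T_g$ at $T=0$. In Ref.~\cite{PRZ} it was taken to be positively correlated with $\alpha$. For spherical spins we can check this. When a state is cooled, $\beta(1-q)q^{p/2-1}$ remains constant \cite{KPV}. Hence $\alpha_0=(1-q)q^{p/2-1}$, with $q$ taken at $T_g$, and
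\begin{equation}
\partial_p\log\alpha_0=\frac{t_q}{2}-\Big[Q_q-2-\frac{p-2}{2}\Big]\partial_pt_q<0\ .
\end{equation}

\subsection{Fragility}

By Eq.~\eqref{sumrule}, $(m+1)/(m-1)=pG_q$. Using Eq.~\eqref{dq} and $GQ=1+Y$,
\begin{equation}
(Q_q-p)\,\partial_p(pG_q)=G_q(Q_q-p)-Y_q(1-p\delta)=p\,(Y_q\delta-\gamma_q)=p\,\gamma_q\left(\frac{Y_q}{\bar Y}-1\right).
\end{equation}
This is positive because $Y$ is increasing. Thus $m$ decreases with $p$.

In Appendix~\ref{app:kin} we show that $\partial_\cC\Theta<0$ at fixed $p$. By Eq.~\eqref{dp}, $1/M=\cC\,\partial_\cC\log\beta$ has the $p$-derivative $-\cC\,\partial_\cC\Theta/2>0$, so $M$ decreases with $p$. This holds at every level $\cC$. Integrating over the level, we conclude that the Angell plots ($L$ against $T_g/T$) of two pure models with the same kind of spins meet only at $T_g$.

\subsection{Strong and fragile limits}

The two ends of the family are computed in Appendix~\ref{app:lim}. For $p\to2$, $\alpha\to1$ and $m$ is of order $1/(1-\alpha)$. For $p\to\infty$, $\alpha\to0$ and
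\begin{equation}
\label{limits}
m\to1+2\cC\ ,\qquad \frac{T_g}{T_K}\to\sqrt{1+\frac1\cC}\ ,\qquad D\to\sqrt{\cC(1+\cC)}\ .
\end{equation}
The bounds in Eq.~\eqref{floor} are therefore optimal.

Equation~\eqref{limits} corrects Ref.~\cite{PRZ}, where $T_g/T_K$ and $D$ were reported to diverge. In the spherical model $T_g$ goes to zero together with $T_K$, and in the Ising model both stay finite. For the thresholds used there the limiting ratios are $\sqrt{11}$ and $\sqrt{51}$, large enough for the saturation to be missed at moderate $p$.

Each $\alpha\in(0,1)$ corresponds to exactly one $p>2$. We denote the observables of that pure model by $m_P(\alpha)$, $M_P(\alpha)$, $\Sigma_P(\alpha)$ and $D_P(\alpha)$.

\section{Mixed p-spin models}
\label{sec:mixed}

Our central result holds for both kinds of spins and every $\cC>0$. {\it For each $\alpha\in(0,1)$ there is exactly one mixture of at most two consecutive degrees, $k$ and $k+1$, whose states have volume $\alpha$ at $T_g$} (up to the unit of energy). {\it If $\hat m(\alpha)$ and $\hat\Sigma(\alpha)$ are its fragility and complexity, every mixture with the same $\alpha$ satisfies}
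\begin{equation}
\label{main}
m\ge\hat m(\alpha)\ge m_P(\alpha)\ ,\qquad \Sigma\le\hat\Sigma(\alpha)\le\Sigma_P(\alpha)\ ,
\end{equation}
\begin{equation}
\label{main2}
M\ge M_P(\alpha)\ ,\qquad D\le D_P(\alpha)\ .
\end{equation}
The equality $m=\hat m$ holds only for that mixture, and $\hat m=m_P$ only when the corresponding $p$ is an integer.

\subsection{Comparison of the potentials}

Fix $q=1-\alpha$. The condition $\dot g_q=\dot h_q$ allows us to write
\begin{equation}
\label{param}
g(s)=\dot h_q\sum_p\pi_p\,\varphi_s(1/p)\ ,\qquad \varphi_s(u)=u\,(s/q)^{1/u}\ ,
\end{equation}
where $\pi_p=\beta^2p\,c_p\,q^p/(2\dot h_q)$ are probability weights. Let $u=\sum_p\pi_p/p$. Then
\begin{equation}
\label{um}
w_q=\dot h_q\,(G_q-u)\ ,\qquad \frac{m-1}{m+1}=\frac{u}{G_q}\ ,\qquad 0<u<G_q<\frac12\ .
\end{equation}
At given $\alpha$, then, $m$ and $\Sigma$ depend on the couplings only through the mean inverse degree $u$. The first increases with $u$ and the second decreases.

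The function $\varphi_s$ is strictly convex in $u$ for $s\ne0,q$:
\begin{equation}
\partial_u^2\varphi_s=u^{-3}\,(s/q)^{1/u}\log^2(s/q)>0\ .
\end{equation}
Let $\hat\varphi_s\ge\varphi_s$ be its piecewise linear interpolation between the nodes $u=1/2,1/3,\ldots$, which is also convex. Then $g_u=\dot h_q\varphi_s(u)$ is a pure model with $p=1/u$, and $\hat g_u=\dot h_q\hat\varphi_s(u)$ is a mixture of the two integers adjacent to $1/u$. Jensen's inequality gives
\begin{equation}
\label{jensen}
g(s)\ge\hat g_u(s)\ge g_u(s)\qquad\text{for all }s\ ,
\end{equation}
with equality at $s=q$. For $0<s<q$ the first inequality is strict unless $g=\hat g_u$, and the second unless $1/u$ is an integer. The three models have the same $\alpha$, $m$ and $\Sigma$, but their barriers are ordered.

Finally,
\begin{equation}
\label{mono}
u-\varphi_s(u)=\int_0^{\log(q/s)}e^{-z/u}\,dz
\end{equation}
is non-decreasing in $u$, on either side of $s=q$. It follows that $w(s)-w_q$ is non-decreasing in $u$ along both families $g_u$ and $\hat g_u$.

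\subsection{The least fragile mixture}

We first determine the shape of $w$ for these two families. The sign of $w'$ is that of $\Delta=\log(\dot h/\dot g)$, and $\dot\Delta=Q-P$ with $P=\ddot g/\dot g$. For a pure model $\dot P=0$. For a mixture of $k$ and $k+1$, $\dot P=(P-k)(k+1-P)$. By (A) and Eq.~\eqref{Ck}, $\ddot\Delta>0$ wherever $\dot\Delta=0$. Moreover $\dot\Delta>0$ near $s=1$. So $\Delta$ either increases throughout, or first decreases and then increases. Hence $w'$ has at most two zeros in $(0,1)$. If it has two, they are simple, the signs of $w'$ are $+,-,+$, and $w''(0)>0$.

Now define, for the model $\hat g_u$,
\begin{equation}
\hat L(u)=\frac{\max_{s\le q}\,[w(s)-w_q]}{\dot h_q\,(G_q-u)}\ ,\qquad 0<u<G_q\ .
\end{equation}
This function is continuous and, by Eq.~\eqref{mono}, strictly increasing wherever it is positive. It tends to $0$ as $u\to0$, because the numerator is at most $\dot h_q u$. At $u=G_q$ we have $w(0)=w_q=0$, so $w'$ has a second zero inside $(0,q)$, and by the sign pattern the numerator is positive. Thus $\hat L\to\infty$ as $u\to G_q$.

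There is therefore a unique $\hat u$ with $\hat L(\hat u)=\cC$, and it depends continuously on $\alpha$. The potential of $\hat g_{\hat u}$ has a maximum inside $(0,q)$. By the sign pattern, $q$ is a non-degenerate minimum and $w>0$ on $(0,1)$. So this mixture is at its $T_g$, with volume $\alpha$. The same argument for $g_u$ gives a function $L_P(u)\ge\hat L(u)$ and a unique solution $u_P\le\hat u$ of $L_P=\cC$, which is the pure model of Sec.~\ref{sec:pure}.

For any mixture at its $T_g$, Eq.~\eqref{jensen} gives $\cC\le\hat L(u)$, strictly unless $g=\hat g_u$. Hence
\begin{equation}
u\ge\hat u\ge u_P\ .
\end{equation}
By Eq.~\eqref{um} this is Eq.~\eqref{main}. The cases of equality follow from those of Eq.~\eqref{jensen}.

\subsection{Temperatures and kinetic fragility}

Let $s_K$ refer to the pure model with $p=1/u_P$. By Eq.~\eqref{order}, the derivative
\begin{equation}
\nonumber
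\partial_u\varphi_{s_K}(u_P)=(s_K/q)^p\,[1-p\,(t_K-t_q)]
\end{equation}
is positive. By convexity, $\varphi_{s_K}$ increases for all $u\ge u_P$. Equations~\eqref{TK} and \eqref{jensen} then give, for any mixture,
\begin{equation}
\left(\frac{T_K}{T_g}\right)^2\ge\frac{g(s_K)}{h(s_K)}\ge\frac{g_{u_P}(s_K)}{h(s_K)}=\left(\frac{T_K}{T_g}\right)^2_{\rm pure}\ ,
\end{equation}
which is $D\le D_P$. The inequality $M\ge M_P$ also requires control of the position of the maximum, and is proved in Appendix~\ref{app:kin}.

\subsection{The fragile limit}

At the minimum $k\le P_q<Q_q$, so for small $q$ the optimal mixture has degrees $2$ and $3$. Then $g'(s)/s$ is the linear function that interpolates $h'(s)/s$ at $r$ and $q$. On $[0,q]$ the interpolation error gives
\begin{equation}
w'(s)=\kappa\,s\,(s-r)(s-q)\,[1+O(q)]\ ,
\end{equation}
where $\kappa$ is the coefficient of $s^3$ in $h'$: $\kappa=1$ for spherical spins, and $\kappa=1/3$ for Ising spins by Eq.~\eqref{series} below. With $\rho=r/q$, and up to factors $1+O(q)$,
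\begin{equation}
\nonumber
w_r=\frac{\kappa q^4}{12}\,\rho^3(2-\rho)\ ,\qquad w_r-w_q=\frac{\kappa q^4}{12}\,(1-\rho)^3(1+\rho)\ .
\end{equation}
Equations~\eqref{Tg} and \eqref{sumrule} then give, for $\alpha\to1$,
\begin{equation}
\label{asym}
\hat m(\alpha)\simeq\frac{12}{\kappa\,(2\rho-1)\,(1-\alpha)^2}\ ,\qquad
\frac{(1-\rho)^3(1+\rho)}{2\rho-1}=\cC\ ,\quad \frac12<\rho<1\ .
\end{equation}
The law $m\sim(1-\alpha)^{-1}$ of the continuation $p\to2$ is thus not realized by any mixture.

\section{Spherical mixtures}
\label{sec:sph}

For spherical spins Eq.~\eqref{main} is the only constraint: {\it for every $\alpha\in(0,1)$, the set of fragilities of the mixtures with volume $\alpha$ is exactly $[\hat m(\alpha),\infty)$.} Together with Eq.~\eqref{sumrule}, this describes all the possible triples $(\alpha,m,\Sigma)$.

The reason is that $h=\sum_{p\ge2}s^p/p$ has positive coefficients, so the interactions can cancel it. Let $\hat g$ be the optimal mixture, with potential $\hat w$ and stationary points $r$ and $q$, and let $0<\zeta<1$. The choice $g=\zeta\hat g+(1-\zeta)h$ would give $w=\zeta\hat w$, but it has infinitely many terms and infinite variance.

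We therefore truncate it. Let $h_n$ be the Taylor polynomial of $h$ of degree $n$. Let $e_n$ be the combination of $s^2,\ldots,s^5$ that has the same value and slope as $h-h_n$ at $r$ and at $q$. Its coefficients tend to zero as $n\to\infty$. For large $n$, then,
\begin{equation}
g=\zeta\,\hat g+(1-\zeta)(h_n+e_n)
\end{equation}
is a mixture. Its potential is $w=\zeta\hat w+(1-\zeta)R_n$, with $R_n=h-h_n-e_n$.

Fix $s_1\in(q,1)$. On $[0,s_1]$, $R_n$ tends to zero with its first two derivatives, and $R_n'$ vanishes at $0$, $r$ and $q$. These are the only zeros of $\hat w'$, and they are simple, so $R_n'/\hat w'\to0$ uniformly. On $[s_1,1)$ we have $R_n'\ge-|e_n'|\to0$, while $\hat w'$ is bounded below by a positive constant. Hence, for large $n$, $w'$ has the sign of $\hat w'$ everywhere. Since $R_n$ vanishes at $r$ and $q$, the new model has $w>0$, the same $\alpha$ and the same $L=\cC$, while
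\begin{equation}
\Sigma=\zeta\,\hat\Sigma(\alpha)\ ,\qquad m+1=\frac{\hat m(\alpha)+1}{\zeta}\ .
\end{equation}
As $\zeta$ is arbitrary, the statement follows.

\section{Ising mixtures}
\label{sec:ising}

For Ising spins the cancellation cannot be complete. In Appendix~\ref{app:ising} we find $h(1)=2\log2$ and
\begin{equation}
\label{series}
h'(s)=s+s^2+\frac{s^3}{3}+R(s)\ ,\qquad R(s)=s^4-\frac95\,s^5+O(s^6)\ ,\qquad R>0\ \text{ on }(0,1)\ .
\end{equation}
The negative coefficient leads to an upper bound. {\it For every $\cC>0$ there are constants $K_1,K_2>0$ such that all Ising mixtures satisfy}
\begin{equation}
\label{band}
\frac{K_1}{(1-\alpha)^2}\le m\le\frac{K_2}{(1-\alpha)^3}\ ,
\end{equation}
{\it and neither exponent can be improved.} By Eq.~\eqref{Mm} the same is true of $M$. The lower bound and its optimality follow from Eqs.~\eqref{main} and \eqref{asym}, together with $m>1$.

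\subsection{Upper bound on the fragility}

Positivity of $w$ implies $g(1)\le2\log2$. The terms of $g$ of degree at least $7$ therefore add up to at most $2s^7\log2$. On $[0,1/2]$,
\begin{equation}
\label{taylor}
w(s)=\sum_{j=2}^6b_js^j+O(s^7)\ ,\qquad b_6\le-\frac3{10}\ ,
\end{equation}
where the $b_j$ and the remainder are bounded uniformly over all mixtures.

Choose $s_0$, independent of the mixture, so small that $b_6s_0^6$ plus the remainder is at most $-s_0^6/5$. Then $w(s_0)>0$ forces $\max_{j\le5}|b_j|\ge C_1$, for an absolute constant $C_1>0$. All norms on the polynomials of degree at most five are equivalent. After the rescaling $s=qx$, this gives
\begin{equation}
\max_{s\le q}\Big|\sum_{j\le5}b_js^j\Big|\ge C_2\max_{j\le5}|b_j|\,q^j\ge C_1C_2\,q^5\ .
\end{equation}
The rest of Eq.~\eqref{taylor} is $O(q^6)$, and $w=|w|$. So $\max_{s\le q}w\ge C_3q^5$ for $q$ below an absolute constant. The left side is non-decreasing in the endpoint $q$, so with a smaller $C_3$ the bound holds for all $q<1$. Thus $2(1+\cC)\Sigma=w_r\ge C_3q^5$.

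Since $G<1/2$, the ratio $h/s^2$ is increasing, and
\begin{equation}
\label{hq}
q^2/2\le h_q\le2q^2\log2\ .
\end{equation}
Equation~\eqref{sumrule} now gives $m+1\le4(1+\cC)\log2/(C_3q^3)$, as claimed.

\subsection{Mixtures that reach the upper exponent}

For small $\theta>0$ and $0<\rho<1$, take the mixture of degrees $2$, $3$ and $4$ with
\begin{equation}
g'(s)=(1-\rho\theta^3)\,s+(1+\theta^2)\,s^2+\Big(\frac13+\rho\theta\Big)s^3\ .
\end{equation}
Then $w'=R-\rho\theta s^3-\theta^2s^2+\rho\theta^3s$. The ratio $R/s^4$ is positive, tends to $1$ at $s=0$ and diverges at $s=1$, so it has a positive lower bound. Hence $w'>0$ for $s\ge x_0\theta$, with $x_0$ an absolute constant. On $0\le x\le x_0$, as $\theta\to0$,
\begin{equation}
\theta^{-4}\,w'(\theta x)\to\Omega'(x)\equiv x(x+1)(x-\rho)(x-1)\ ,
\end{equation}
uniformly in $x$ and $\rho$, and together with the $x$-derivative.

With $\Omega(0)=0$ we have $\Omega(1)=\rho/4-2/15$. For $\rho$ in a closed subinterval of $(8/15,1)$ and $\theta$ small, $w$ is therefore positive, with a single maximum at $r\simeq\rho\theta$ and a single secondary minimum at $q\simeq\theta$. Moreover $L\to\Omega(\rho)/\Omega(1)-1$, which goes from $\infty$ to $0$ as $\rho$ goes from $8/15$ to $1$. By continuity, for each small $\theta$ we can choose $\rho$ in a fixed closed subinterval so that $L=\cC$ exactly. Then $\Sigma$ is of order $q^5$, and $m$ is of order $q^{-3}$.

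\section{Correlations in the space of all mixtures}
\label{sec:corr}

\subsection{Fragility and volume of the states}

The function $m_P(\alpha)$, plotted in Fig.~7 of Ref.~\cite{PRZ}, is strictly increasing, and no mixture lies below it. {\it Large states therefore always imply a fragile liquid.} The converse is false for spherical spins, where arbitrarily fragile liquids exist with arbitrarily small states. For Ising spins it is true: by Eq.~\eqref{band}, along any sequence of mixtures $m\to\infty$ if and only if $\alpha\to1$.

\subsection{Fragility and number of states}

By Eq.~\eqref{floor}, every mixture has the same fragility as some pure model. By Eq.~\eqref{main}, its $\alpha$ is not larger than that of this pure model. By Eq.~\eqref{sumrule}, its complexity is then not smaller. The decreasing curve $\Sigma(m)$ in Fig.~8 of Ref.~\cite{PRZ} is thus a lower bound for all mixtures: {\it a strong liquid must have many states.}

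For spherical spins the trend itself can be reversed. Take any closed interval of $\alpha$ inside $(0,1)$ and a large enough constant $K$. By Sec.~\ref{sec:sph} there are mixtures with $m+1=K\sqrt{h(1-\alpha)}$, and hence $\Sigma=(m+1)/K^2$, throughout this interval. In this family the more fragile liquids have smaller and more numerous states.

For Ising spins the anticorrelation is a general law. By Eqs.~\eqref{sumrule} and \eqref{hq}, $\Sigma$ equals $(1-\alpha)^2/m$ up to bounded factors. Equation~\eqref{band} then gives
\begin{equation}
\label{band2}
K_3\,m^{-2}\le\Sigma\le K_4\,m^{-5/3}\ ,
\end{equation}
with positive constants that depend only on $\cC$. The first exponent is attained by the mixtures of Eq.~\eqref{asym}, and the second by those of Sec.~\ref{sec:ising}.

\subsection{Other definitions of the barrier}

The comparison in Eq.~\eqref{jensen} concerns the whole potential, so it is not tied to the Adam-Gibbs relation. Suppose that, for given $h$ and $q$, $\log(\eta/\eta_\infty)$ is any functional ${\cal L}$ that does not decrease when $g_q-g(s)$ is raised at every $s$. Then no mixture is more viscous than the model $\hat g_u$ with the same $\alpha$ and $m$. By Eq.~\eqref{mono}, ${\cal L}[\hat g_u]$ is non-decreasing in $u$. If $T_g$ is defined by ${\cal L}=\cC$, every mixture obeys
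\begin{equation}
u=G_q\,\frac{m-1}{m+1}\ge\inf\{u':{\cal L}[\hat g_{u'}]\ge\cC\}\ .
\end{equation}

Equation~\eqref{SE} is one such functional. Another is the nucleation barrier of the spherical Kac model in $d$ dimensions, within the simplest replica ansatz \cite{Franz,DSW}. The action of an overlap profile $s(x)$ is
\begin{equation}
S=\frac12\int d^dx\,\big[h(s(x))-h_q+g_q-g\big((\psi*s)(x)\big)\big]\ ,
\end{equation}
where $\psi\ge0$ is the normalized interaction kernel. The barrier is the infimum, over the paths from $s\equiv q$ to a profile with $S<0$, of the maximum of $S$ along the path. Raising $g_q-g(s)$ raises $S$ for every profile, so it cannot lower the barrier.

\subsection{A geometric picture}

At given $\alpha$, the potential has a minimum at a prescribed overlap. By Eq.~\eqref{sumrule}, the liquid is strong if this minimum is high, that is, if there are many states. But at $T_g$ the barrier must be a fixed multiple of that height, so a strong liquid needs a high barrier. Spreading the interactions over several degrees always lowers the barrier. This is why the most concentrated mixtures are the strongest liquids.

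A fragile liquid needs instead a potential that is almost flat between $0$ and $q$, with the energy nearly cancelling the entropic cost $h$. On the sphere this can be arranged for any $q$. With Ising spins it is possible only for small $q$, close to a continuous transition.

\section{Conclusions}

We have proved the two correlations observed in Ref.~\cite{PRZ} and found how far they extend. For both kinds of spins, the pure models bound the fragility and the complexity of all mixtures, and two consecutive degrees give the exact boundary. Spherical mixtures fill the whole region on one side of this boundary. Ising mixtures are confined to the bands of Eqs.~\eqref{band} and \eqref{band2}.

These are exact statements about the 1RSB potential. As in Ref.~\cite{PRZ}, we have left out the further replica symmetry breaking that can affect its maximum \cite{BFP}, and the link between barrier and viscosity is assumed rather than derived from the dynamics. Equation~\eqref{sumrule} does not involve the barrier and is free from both limitations. For real liquids, the results suggest comparing data such as those of Refs.~\cite{TS,Niss} with a lower envelope for the fragility, rather than with a single line.

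\appendix

\section{The two-replica potential for Ising spins}
\label{app:ising}

A shift of the Gaussian variable gives $\langle f(\lambda+\sqrt\lambda z)\rangle=e^{-\lambda/2}\langle e^{\sqrt\lambda z}f(\sqrt\lambda z)\rangle$. Applying this to $1-\tanh$ and to $\sech^2$, and taking the Fourier transform of $\sech$, we obtain
\begin{equation}
\label{fourier}
1-\Phi(\lambda)=\langle\sech^2(\lambda+\sqrt\lambda z)\rangle=e^{-\lambda/2}\langle\sech(\sqrt\lambda z)\rangle
=\frac12\int_{-\infty}^{\infty}d\omega\,e^{-\lambda(1+\omega^2)/2}\sech\frac{\pi\omega}2\ .
\end{equation}
So $\Phi$ is smooth on $[0,\infty)$ and increases from $0$ to $1$.

The potential is given by Eq.~(17) of Ref.~\cite{PRZ}. Written for a general $g$, with a factor $T$ restored in its last term, it reads
\begin{equation}
2\beta V=sg'-g+g'-2\big\langle\log\cosh(g'+\sqrt{g'}\,z)\big\rangle=sg'-g-\int_0^{g'}\Phi(\lambda)\,d\lambda\ .
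\end{equation}
We used $\partial_\lambda\langle\log\cosh(\lambda+\sqrt\lambda z)\rangle=\Phi+(1-\Phi)/2$. The $s$-derivative is $g''\,[s-\Phi(g')]$, which has the sign of $h'-g'=w'$. Where it vanishes $g'=h'$, and $sh'-\int_0^{h'}\Phi=h$, so $2\beta V=w$. This proves Eq.~\eqref{w}. Also $h(1)=\int_0^\infty(1-\Phi)\,d\lambda=2\log2$.

The moments of order $2,4,\ldots,10$ of the density $\frac12\sech(\pi\omega/2)$ are the Euler numbers $1$, $5$, $61$, $1385$, $50521$. Hence
\begin{equation}
\label{Phiseries}
\Phi=\lambda-\lambda^2+\frac53\lambda^3-\frac{13}3\lambda^4+\frac{227}{15}\lambda^5+O(\lambda^6)\ .
\end{equation}
Inverting this series gives the expansion in Eq.~\eqref{series}.

\subsection{An integral representation}

The function $1-\Phi$ is the mean square error of the binary Gaussian channel \cite{GSV}, and $\Phi$ is known to be concave \cite{DAM}. We need more, and we use a theorem of Bondesson \cite{Bond}. Suppose that a probability density $f$ on $(0,\infty)$ is a pointwise limit of densities proportional to $y^{b-1}\prod_{i=1}^n(1+a_iy)^{-d_i}$, with positive parameters. Then $f$ is a generalized gamma convolution. This means that
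\begin{equation}
\label{ggc}
-\frac{d}{d\lambda}\log\int_0^\infty e^{-\lambda y}f(y)\,dy=a_0+\int_0^\infty\frac{U(dz)}{\lambda+z}
\end{equation}
for some $a_0\ge0$ and some positive measure $U$.

Differentiate Eq.~\eqref{fourier} and set $y=\omega^2/2$. The resulting factor $1+\omega^2$ cancels the first factor of $\cosh(\pi\omega/2)=\prod_{n\ge0}[1+\omega^2/(2n+1)^2]$. Thus
\begin{equation}
\Phi'(\lambda)=e^{-\lambda/2}\int_0^\infty e^{-\lambda y}f(y)\,dy\ ,\qquad
f(y)\propto y^{-1/2}\prod_{n\ge1}\Big[1+\frac{2y}{(2n+1)^2}\Big]^{-1},
\end{equation}
and $f$ is normalized because $\Phi'(0)=1$. The truncated products are integrable and decrease to the full one, so the theorem applies. With $x=1/z$ in Eq.~\eqref{ggc},
\begin{equation}
\label{mu}
\mu(\lambda)\equiv-\frac{\lambda\Phi''}{\Phi'}=\lambda\int v\,d\nu(x)\ ,\qquad v=\frac1{1+\lambda x}\ ,
\end{equation}
where $\nu$ is a positive measure on $[0,\infty)$ with mass at least $1/2$ at $x=0$. Equation~\eqref{Phiseries} gives $\mu=2\lambda-6\lambda^2+O(\lambda^3)$, so $\int d\nu=2$ and $\int x\,d\nu=6$.

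Write $\partial=\lambda\,d/d\lambda$, so that $\partial\mu=\lambda\int v^2d\nu$. For $\lambda>0$ we have
\begin{equation}
\label{three}
\mu>\frac{2\lambda}{1+3\lambda}\ ,\qquad \partial\mu>\frac\mu2\ ,\qquad \partial\mu\ge\mu\Big(1-\frac{3\mu}2\Big)\ .
\end{equation}
The first is Jensen's inequality. For the second, $v^2-v/2$ equals $1/2$ at $x=0$ and is never below $-1/16$, so $\int(v^2-v/2)\,d\nu\ge1/4-3/32>0$. For the third, the Cauchy-Schwarz inequality gives $\partial\mu/\mu\ge\mu/(2\lambda)$. By the first inequality, used twice, this exceeds $1-3\lambda/(1+3\lambda)>1-3\mu/2$.

Integrating the first inequality gives $\Phi'<(1+3\lambda)^{-2/3}$, and then $\Phi<(1+3\lambda)^{1/3}-1$. With $s=\Phi(\lambda)$ this reads $h'(s)=\lambda>s+s^2+s^3/3$. Hence $R>0$ in Eq.~\eqref{series}.

\subsection{Properties (A), (B) and (C)}

Let $\epsilon=\lambda\Phi'/\Phi$ and $J=\mu+\epsilon-1$. Then $\partial t=\epsilon$ and $\partial\epsilon=-\epsilon J$. Since $\dot h=s\lambda$,
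\begin{equation}
\label{QJ}
Q=1+\frac1\epsilon\ ,\qquad \dot Q=\frac{J}{\epsilon^2}\ ,\qquad \frac{\dot Q}{Q^2}=\frac{J}{(1+\epsilon)^2}\ .
\end{equation}
We also have
\begin{equation}
\label{eps}
\frac1\epsilon=\int_0^1\frac{\Phi'(\lambda y)}{\Phi'(\lambda)}\,dy\ .
\end{equation}
Applying $\partial$ to the logarithm of the integrand gives $\mu(\lambda)-\mu(\lambda y)>0$. So $\partial\epsilon<0$, that is, $J>0$. By Eq.~\eqref{mu}, $\log\Phi'$ is convex, so the integrand is at least $e^{\mu(1-y)}\ge1+\mu(1-y)$. Hence $\epsilon\le2/(2+\mu)$. Since $\mu\ge\lambda/2$, $\epsilon$ goes from $1$ to $0$. This proves (A).

The same bound gives $J\le\mu(1+\mu)/(2+\mu)$, and
\begin{equation}
\epsilon J\le\frac{2\mu(1+\mu)}{(2+\mu)^2}\le\frac\mu2\ .
\end{equation}
By Eq.~\eqref{three}, $\partial J=\partial\mu-\epsilon J>0$. As $\epsilon$ decreases, $\dot Q/Q^2$ has a positive derivative. This is (B).

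By Eq.~\eqref{QJ}, property (C) is equivalent to $\chi\equiv\mu-2\epsilon(1-\epsilon)>0$. For small $\lambda$ we have $\epsilon=1-\lambda+\frac73\lambda^2+O(\lambda^3)$, so $\chi=\frac23\lambda^2+O(\lambda^3)>0$. At a zero of $\chi$ one would have $J=(1-\epsilon)(2\epsilon-1)$ and $(2\epsilon-1)^2=1-2\mu$. Therefore
\begin{equation}
\partial\chi=\partial\mu-2(2\epsilon-1)\,\epsilon J=\partial\mu-\mu(1-2\mu)\ge\frac{\mu^2}2>0\ ,
\end{equation}
by the last inequality in Eq.~\eqref{three}. A positive function cannot reach its first zero with positive slope, and (C) follows.

\section{The kinetic fragility}
\label{app:kin}

\subsection{Pure models}

We show that $\Theta$ decreases with $\cC$ at fixed $p$. It is equivalent to vary $\log a$, which increases with $\cC$. By Eq.~\eqref{stat}, $t_q$ and $t_r$ then move at the rates $1/(Q_q-p)$ and $-1/(p-Q_r)$.

Regard $\Theta=t_q+\gamma_q/\bar Y=t_r+\gamma_r/\bar Y$ as a function of $t_r$ and $t_q$. We have $\partial\bar Y/\partial t_q=(Y_q-\bar Y)/\ell$ and $\partial\bar Y/\partial t_r=(\bar Y-Y_r)/\ell$. Using $p=\bar Q$,
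\begin{equation}
\label{dTheta}
\ell\,\bar Y^2\,\frac{d\Theta}{d\log a}=\gamma_q\,\frac{\bar Y-Y_r}{\bar Q-Q_r}-\gamma_r\,\frac{Y_q-\bar Y}{Q_q-\bar Q}\ .
\end{equation}
For any function $X(t)$, integration by parts on $[t_r,t_q]$ gives
\begin{equation}
\nonumber
\ell\,(X_q-\bar X)=\int(t-t_r)\,\dot X\,dt\ ,\qquad \ell\,(\bar X-X_r)=\int(t_q-t)\,\dot X\,dt\ .
\end{equation}
Let $\langle\cdot\rangle_+$ and $\langle\cdot\rangle_-$ be the averages with weights $(t-t_r)\dot Q$ and $(t_q-t)\dot Q$. Since $\dot Y=\dot QF/\dot h$, the right side of Eq.~\eqref{dTheta} is
\begin{equation}
\gamma_q\langle F/\dot h\rangle_--\gamma_r\langle F/\dot h\rangle_+
\le\frac{\gamma_q}{\dot h_r}\langle F\rangle_--\frac{\gamma_r}{\dot h_q}\langle F\rangle_+
=\frac{\gamma_q}{\dot h_r}\big[\langle F\rangle_--(1+\cC)\langle F\rangle_+\big]\ ,
\end{equation}
where the last step uses Eq.~\eqref{rel}. Both $F$ and the ratio of the first weight to the second increase with $t$. Hence $\langle F\rangle_+\ge\langle F\rangle_->0$, and the expression is negative.

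\subsection{Mixtures}

We compare a mixture with the pure model that has the same $q$ and $\cC$, and whose maximum is at $r_P$. If $r\le r_P$, then $M\ge M_P$ follows at once from Eq.~\eqref{M} and $\Sigma\le\Sigma_P$.

Suppose that $r>r_P$. Let $\ell=t_q-t_r$ and $x=\log(\dot h_q/\dot h_r)$. As a sum of exponentials, $\dot g$ is log-convex in $t$, and it equals $\dot h$ at $t_r$ and $t_q$. Therefore
\begin{equation}
g_q-g_r\le I_g\equiv\dot h_q\,\ell\,\frac{1-e^{-x}}{x}\ ,
\end{equation}
with equality for a pure model. With $I_h=h_q-h_r$ we have $2\cC\Sigma=w_r-w_q\le I_g-I_h$. Equation~\eqref{M} gives
\begin{equation}
\label{Mlow}
M\ge\frac{2\,(1+\cC h_q/I_h)}{I_g/I_h-1}\ .
\end{equation}
At fixed $q$ the right side depends only on $r$, and it equals $M_P$ at $r=r_P$. Since $I_h$ increases with $\ell$, it is enough to show that $I_g/I_h$ does too.

Let $B(x)=1/x-1/(e^x-1)$. This is the mean of $y\in[0,1]$ under the weight $e^{-xy}$, so it decreases with $x$. From $dx/d\ell=Q_r$ and $\dot h\ge\dot h_re^{Q_r(t-t_r)}$ we obtain
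\begin{equation}
\frac{d\log I_g}{d\ell}=\frac1\ell-Q_rB(x)\ ,\qquad
\frac{d\log I_h}{d\ell}=\frac{\dot h_r}{I_h}\le\frac{Q_r}{e^{\ell Q_r}-1}=\frac1\ell-Q_rB(\ell Q_r)\ .
\end{equation}
By (A), $x>\ell Q_r$, so the first derivative is the larger. This completes the proof of $M\ge M_P$.

\section{Limits of the pure models}
\label{app:lim}

For $p\to2$ the expansions of $Q$ and $G$ give $s_d\simeq p-2$ and $s_K\simeq\frac32(p-2)$. Set $s=(p-2)y$. In the limit, $y_r\le1\le y_q\le3/2$, and Eq.~\eqref{stat} gives $y_r-\log y_r=y_q-\log y_q$, so $y_r$ stays away from zero. On the stationary points $w\simeq(p-2)^3y^2(3-2y)/12$. Thus $w_r$ is of order $(p-2)^3$, and so is $\Sigma=w_r/[2(1+\cC)]$. Since $q$ is of order $p-2$, Eq.~\eqref{sumrule} shows that $m$ is of order $1/q$.

For $p\to\infty$, $q>s_d\to1$. We claim that for each fixed $y>0$
\begin{equation}
\label{flat}
h(s_d\,e^{-y/p})/h(s_K)\to1\ .
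\end{equation}
For Ising spins this holds because $h$ is continuous at $s=1$. For spherical spins $1-s_d=1/(p-1)$, so the numerator is $\log p+O(1)$. The condition $G(s_K)=1/p$ gives $h(s_K)=\log p+\log h(s_K)+O(1)$, so the denominator is also asymptotic to $\log p$.

Since $g_q<h_q$,
\begin{equation}
h_q>w_r\ge w(qe^{-y/p})\ge h(s_d\,e^{-y/p})-e^{-y}h_q\ .
\end{equation}
Let $p\to\infty$ and then $y\to\infty$. By Eq.~\eqref{flat} and $q<s_K$, we get $w_r/h_q\to1$. Hence $w_q/h_q\to1/(1+\cC)$, and $m\to1+2\cC$.

Finally, $w(s_K)\ge w_q$ gives
\begin{equation}
\left(\frac{T_K}{T_g}\right)^2=1-\frac{w(s_K)}{h(s_K)}\le1-\frac{w_q}{h(s_K)}\to\frac{\cC}{1+\cC}\ .
\end{equation}
Equation~\eqref{floor} provides the opposite inequality, and Eq.~\eqref{limits} follows.

\end{document}
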